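\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {-3ex\@plus -1ex}{-.5em}{\normalfont\large\bfseries}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Proof}{\noindent{\it Proof --- \ }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\Zb}{{\bf Z}}\newcommand{\Qb}{{\bf Q}}
\newcommand{\Rb}{{\bf R}}\newcommand{\Cb}{{\bf C}}
\newcommand{\kb}{{\bf k}}\newcommand{\m}{{\bf m}}
\newcommand{\ab}{{\bf a}}\newcommand{\db}{{\bf d}}
\newcommand{\Dc}{{\cal D}}\newcommand{\Bc}{{\cal B}}\newcommand{\Hc}{{\cal H}}
\newcommand{\FF}{{\sf F}}\newcommand{\ZZ}{{\sf Z}}\newcommand{\DD}{{\sf D}}
\newcommand{\pH}{{}^p\!H}\newcommand{\git}{/\!\!/}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
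\DeclareMathOperator{\Sing}{SS}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lt}{lt}\DeclareMathOperator{\re}{Re}

\title{\bf Zelevinsky's involution on null cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric description of Zelevinsky's involution at roots of unity applies to
the aperiodic nilpotent orbits of a cyclic quiver. We extend the involution to every
representation of a complex reductive group, with coefficients in any field, by
proving that the Fourier transform followed by restriction to the null cone is a
perverse equivalence. For the cyclic quiver this equivalence lifts Zelevinsky's
involution of the ring of segments, and we compute the resulting bijection on all
multisegments, periodic or not.
\end{abstract}

\section{Introduction}

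Zelevinsky's involution \cite{Z80} acts on the representations of $p$-adic
$GL(m)$, hence on the multisegments which label the irreducible ones. A multisegment
also labels the orbit of a graded nilpotent operator $x$. Zelevinsky predicted
\cite{Z81}, and Moeglin and Waldspurger proved \cite{MW}, that the dual multisegment
is the type of a generic operator $y$ of opposite degree commuting with $x$.
Equivalently, the involution is given by the Fourier transform of intersection
cohomology complexes \cite{EM,AKM}.

Leclerc, Thibon and Vasserot \cite{LTV} treated affine Hecke algebras at an $n$th
root of 1. They computed the involution on the crystal graph of type
$A_{n-1}^{(1)}$ and showed that the geometric description remains true for the
{\em aperiodic} orbits of $\Zb/n\Zb$-graded spaces. Other algorithms were given in
\cite{JL}. Aperiodicity cannot simply be dropped. Without it the generic $y$ is not
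nilpotent, and the Fourier transform is not supported on nilpotent elements.

In this paper we remove both the aperiodicity and the restriction to cyclic quivers.
Let $E$ be any representation of a reductive group, and let $\ZZ$ be the Fourier
transform followed by restriction to the null cone of $E^*$. We apply it to the
complexes with seminilpotent singular support; for the cyclic quiver, or any
cyclically graded Lie algebra, these are all the equivariant complexes on the
nilpotent cone. Over any field of coefficients, we prove (i) that $\ZZ$ is an
equivalence, perverse in the sense of \cite{CR}, so that it induces a bijection of
simple objects (Theorem~\ref{MAIN}), and (ii) that for the cyclic quiver this
bijection is the map of \cite{LTV} on the aperiodic part of a multisegment, and is
given by Mullineux's map on each Steinberg layer of the periodic part
(Theorem~\ref{CYC}).

The closest earlier result is due to Achar and Mautner \cite{AM}, who introduced
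$\ZZ$ for the adjoint representation and proved that it is an equivalence there.
Their proof rests on parabolic induction and on the nilpotent support of cuspidal
character sheaves. This last property already fails for graded Lie algebras; see
\cite{LTVX}, where such sheaves are constructed in characteristic 0 by nearby
cycles. On the algebraic side, M\'{\i}nguez and S\'echerre \cite{MS} showed that
the dual of an irreducible modular representation of $p$-adic $GL(m)$ has a single
term with the same cuspidal support. Bijections built from several Mullineux maps
appear in \cite{DJ,GJN}, and wall-crossing functors were shown to be perverse in
\cite{Lo}. These results suggested the form of our statements.

Our method does not use cuspidal objects, finiteness of orbits or the decomposition
theorem. Let $\nu(x)$ be the distance from the origin to the orbit of $x$. We place
a complex $B$ on the real cone $u\ge\nu(x)$ of $E\times\Rb$. Although this cone is
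not convex in general, the Fourier transform treats it as if it were: the result
lives on the dual cone, where it is the transform of the restriction of $B$ to the
null cone (Proposition~\ref{KEY}). The equivalence follows at once, and perversity
comes down to the signature of a quadratic form. The device of encoding a function
by a sheaf on its epigraph is borrowed from microlocal sheaf theory \cite{KS,Ta}.

Section~2 contains the definitions and the main statement. The equivalence is proved
in Section~3 and its perversity in Section~4. Section~5 deals with the cyclic quiver.

\section{Null cones and the Fourier transform}

\subsection{}
Let $G$ be a complex reductive group and $E$ a representation of dimension $d$. Let
$\pi:E\to E\git G$ be the quotient map and $N=\pi^{-1}(\pi(0))$ the null cone. The
same objects for $E^*$ are written $\pi'$ and $N'$. We identify $T^*E$ with
$E\times E^*$, using $\re\pair xy$ for real covectors. For $p,q\in E\times E^*$ we
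write $p\sim q$ if all invariant polynomials agree at $p$ and $q$. When $Gq$ is
closed, this means that $q\in\overline{Gp}$.

Fix a field $\kb$ of characteristic $\ell\ge0$. Let $\Dc(E)$ be the full subcategory
of the bounded $G$-equivariant constructible derived category of $\kb$-sheaves on
$E$ formed by the complexes $A$ whose singular support is {\em seminilpotent}:
\begin{equation}\label{SEMI}
(x,y)\sim(0,y)\qquad\mbox{for all }(x,y)\in\Sing(A).
\end{equation}
Such a complex is supported on $N$. It is monodromic, because $\pair xy=0$ on
$\Sing(A)$. We call the composition factors of $\pH^j(A)$ the {\em constituents} of
$A$ in degree $j$. Since $\Sing(A)$ is the union of the singular supports of the
constituents, $\Dc(E)$ is stable under perverse truncation and subquotients. It is
also stable under Verdier duality $\DD$.

If $E=\mathfrak g_{-1}$ is a piece of a $\Zb/n\Zb$-graded reductive Lie algebra and
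$G$ is the degree 0 group, then $\Dc(E)$ consists of all equivariant constructible
complexes on $N$. Indeed, a point $(x,y)$ of their singular support is a commuting
pair with $x$ nilpotent, and the cocharacter of a graded $\mathfrak{sl}_2$-triple
contracts $x$ and has a limit on $y$. If $E$ is a representation space of an
arbitrary quiver, (\ref{SEMI}) says that $x$ vanishes on the composition factors of
the representation $(x,y)$ of the double quiver. This is the seminilpotency
condition of \cite{Bo,He}.

\subsection{}
Let $A^\wedge$ be the Fourier--Sato transform of $A$, and put $\FF A=A^\wedge[d]$.
On monodromic complexes $\FF$ is a $t$-exact equivalence (\cite{KS}, 3.7 and
10.3.18). For a locally closed set $X$, we write $A_X$ for the restriction of $A$ to
$X$ extended by zero. Define
$$
\ZZ A=(\FF A)_{N'},\qquad r(A)=\dim\pi'(\supp\FF A).
$$
We call $r(A)$ the {\em rank} of $A$. It is the largest rank of a constituent. Let
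$\ZZ'$ be the functor obtained by exchanging $E$ and $E^*$.

\begin{theorem}\label{MAIN}
Let $G$, $E$ and $\kb$ be arbitrary.

\noindent{\rm(i)} $\ZZ$ is a rank preserving equivalence $\Dc(E)\to\Dc(E^*)$, with
inverse $\DD\ZZ'\DD$.

\noindent{\rm(ii)} Let $A\in\Dc(E)$ be a simple perverse sheaf of rank $r$. Then
$\pH^{-j}(\ZZ A)=0$ unless $0\le j\le r$. The socle of $\pH^{-r}(\ZZ A)$ is a simple
perverse sheaf $A^\tau$ of rank $r$. Apart from this single copy of $A^\tau$, every
constituent of $\ZZ A$ in degree $-j$ has rank $<j$.

\noindent{\rm(iii)} The maps $A\mapsto\DD(A^\tau)$ for $E$ and for $E^*$ are
mutually inverse bijections between the isomorphism classes of simple perverse
sheaves in $\Dc(E)$ and in $\Dc(E^*)$.
\end{theorem}

In rank 0 one has $A^\tau=\FF A$. For the cyclic quiver, we shall see that the
simple objects of rank 0 are exactly those attached to aperiodic orbits.

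\subsection{}
We recall three facts about complexes $F$ on real manifolds.

\smallskip\noindent
(a) The set $\Sing(F)$ is involutive. Thus, if $U$ is open in the cotangent bundle
and a smooth function $h$ vanishes on $\Sing(F)\cap U$, then $\Sing(F)\cap U$ is a
union of integral curves in $U$ of the Hamiltonian field of $h$ (\cite{KS}, 6.5.2,
6.5.4).

\smallskip\noindent
(b) If $F$ is conic on a real vector space, then
$\Sing(F^\wedge)=\{(b;-a)\mid(a;b)\in\Sing(F)\}$. Up to a shift, the transform
exchanges restriction to a subspace and direct image with proper supports along the
dual projection. It sends the constant sheaf on a closed proper convex cone to the
constant sheaf on the interior of the dual cone (\cite{KS}, 5.5.5, 3.7.14, 3.7.10).

\smallskip\noindent
(c) If $\Sing(F)$ is a Lagrangian submanifold near $p$, then $F$ has a {\em type} at
$p$ (\cite{KS}, 7.5). This is a graded vector space, in whose grading we include the
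shift of {\it loc.\ cit.} It is invariant under diffeomorphisms and compatible with
external products. A constructible complex on a complex manifold is perverse if and
only if its types at generic points of its singular support lie in the same single
degree as that of the constant perverse sheaf (\cite{KS}, 10.3.12).

Let $F$ be conic and $p=(a;b)$ with $a,b\ne0$. Then the type of $F^\wedge$ at
$(b;-a)$ is the type of $F$ at $p$, shifted by an amount which depends only on the
dimension of the space and on the signature of the quadratic form
$(\delta a,\delta b)\mapsto\pair{\delta a}{\delta b}$ on $T_p\Sing(F)$. This is the
formula of \cite{KS}, 7.5.6 and 7.5.11, for the contact transformation induced by
$\wedge$ on the spheres. The inertia index occurring there is that of $T_p\Sing(F)$
and the planes $\delta a=0$, $\delta b=0$, which is the above signature up to sign
(\cite{KS}, A.3).

\section{Minimal vectors and singular supports}

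\subsection{}
Choose a Hermitian product $(\cdot|\cdot)$ on $E$ invariant under a maximal compact
subgroup $K$ of $G$. Put $\bar x=(\cdot|x)\in E^*$, and denote the inverse map by a
bar as well. This antilinear isometry sends $G$-orbits to $G$-orbits. On $E$ and on
$E^*$ set
$$
\nu(x)=\inf_{g\in G}|gx|,
$$
and call $x$ {\em minimal} if $|x|=\nu(x)$. We use the following results of
Kempf--Ness theory \cite{KN,Sc}. A vector $x$ is minimal if and only if
$(\eta x|x)=0$ for all $\eta\in i\,{\rm Lie}\,K$. Its stabilizer $H$ is then the
complexification of $H\cap K$. An orbit is closed if and only if it contains a
minimal vector. The map $\pi$ is proper on the set of minimal vectors, and $\nu$ is
continuous and factors through $\pi$. In particular $N=\{\nu=0\}$.

By Luna's slice theorem \cite{Ln}, the conjugacy class of the stabilizer of the
closed orbit defines a finite stratification of $E\git G$ by smooth irreducible
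varieties. If $Gx_0$ is closed with stabilizer $H$, then $\pi$ maps a neighbourhood
of $x_0$ in $E^H$ submersively to the stratum of $\pi(x_0)$. Let $\rk x$ be the
dimension of the stratum of $\pi(x)$. Points near $x$ lie either over the same
stratum or over one of larger dimension. We have $\rk(t\bar x)=\rk x$ for
$t\in\Cb^*$, and $\rk$ takes its least value on $N$.

\begin{lemma}\label{SMOOTH}
Let $c\ne\pi(0)$ lie in the stratum $S$, and embed $E\git G$ in an affine space.
There is a real $C^\infty$ function $\psi$ on a neighbourhood $W$ of $c$ in that
space such that $\varphi=\psi\circ\pi$ equals $\nu$ over $S\cap W$. For every
minimal $x_0$ over $S\cap W$, one has $d\varphi(x_0)=\bar x_0/|x_0|$.
\end{lemma}
\Proof
Let $x_0$ be minimal over $c$, with stabilizer $H$. In the space of $H$-fixed
elements of $i\,{\rm Lie}\,K$, let $\mathfrak p$ be a complement of those lying in
${\rm Lie}\,H$. The form $\re(\eta x_0|\xi x_0)$ is positive definite on
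$\mathfrak p$. By the implicit function theorem, for $z\in E^H$ near $x_0$ there is
$\xi(z)\in\mathfrak p$, smooth in $z$, such that $z'=e^{\xi(z)}z$ satisfies
$(\eta z'|z')=0$ for $\eta\in\mathfrak p$. As $z'\in E^H$, the linear form
$\eta\mapsto(\eta z'|z')$ on $i\,{\rm Lie}\,K$ is $(H\cap K)$-invariant and kills
all fixed elements, so it is zero. Hence $\nu(z)=|z'|$ is smooth in $z$. Therefore
$\nu$ is smooth on $S$ near $c$, and we take for $\psi$ any smooth extension.

Now let $x_0$ be any minimal vector over $S\cap W$, and $H$ its stabilizer. Both
$d\varphi(x_0)$ and $\bar x_0$ are fixed by $H$, so they are determined by their
restrictions to $E^H$. On $E^H$ near $x_0$ we have $\varphi(z)=\nu(z)\le|z|$, with
equality at $x_0$. So $\varphi$ and the norm have the same differential there.
\cqfd

\subsection{}
Let $\Bc=\FF\,\Dc(E^*)$. By 2.3 (b), it consists of the equivariant constructible
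complexes $B$ on $E$ such that $(x,y)\sim(x,0)$ on $\Sing(B)$.

\begin{lemma}\label{DOM}
Let $B\in\Bc$. The image in $E\git G$ of each irreducible component of $\Sing(B)$ is
dense in the closure of a stratum. Hence $\dim\pi(\supp B)$ is the maximum of $\rk$
on $\supp B$.
\end{lemma}
\Proof
Let $(x,y)$ be a generic point of a component $Y$, lying over the stratum $S$. If
the image of $Y$ is not dense in $\overline S$, there is an invariant polynomial $f$
on $E$ which vanishes on $Y$ and whose restriction to $S$ has nonzero differential
at $\pi(x)$. Since $Y$ is Lagrangian, it contains $(x,y+df(x))$. Let $x_0$ be
minimal over $\pi(x)$. Then $(x_0,0)$ lies in the closure of $G(x,y)$, and $df$ is
equivariant, so $(x,y+df(x))\sim(x_0,df(x_0))$. The orbit of the latter point is the
graph of $df$ over $Gx_0$. It is closed, and it differs from $G(x_0,0)$ because
$df(x_0)\ne0$. This contradicts $B\in\Bc$.
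\cqfd

\subsection{}
To $B\in\Bc$ we attach the conic complex
$$
C=(B\boxtimes\kb_\Rb)_{\{u\ge\nu(x)\}}
$$
on $E\times\Rb$. Points of $T^*(E\times\Rb)$ are written $(x,u;y,v)$. Call
$(x_0,y_0)\in E\times E^*$ an {\em opposite pair} if $x_0$ and $y_0$ are minimal and
$\pair{x_0}{y_0}=-|x_0||y_0|$. For $x_0\ne0$ this forces $y_0$ to be a nonpositive
multiple of $\bar x_0$. Let $\Gamma$ be the set of $(x,u;y,v)$ such that
$$
(x,y)\sim\mbox{an opposite pair},\qquad
u\ge\nu(x),\quad v\ge\nu(y),\quad uv=\nu(x)\nu(y).
$$
The opposite pairs form a closed set of minimal vectors of $E\times E^*$. So their
orbits are closed, and $\Gamma$ is closed.

\begin{proposition}\label{EST}
One has $\Sing(C)\subset\Gamma$.
\end{proposition}
\Proof
The complex $B\boxtimes\kb_\Rb$ is constant in $u$, and the closed set
$\{u\ge\nu(x)\}$ is stable under increasing $u$. By the cut-off lemma (\cite{KS},
5.2.3),
\begin{equation}\label{POS}
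\Sing(C)\subset\{v\ge0\}.
\end{equation}
Put $\Sigma=\Sing(C)\setminus\Gamma$. Over $\{u>\nu(x)\}$, the points of $\Sing(C)$
have $v=0$ and $(x,y)\sim(x,0)$, so they belong to $\Gamma$. Thus $u=\nu(x)$ on
$\Sigma$.

Suppose that $\Sigma$ has points with $u>0$. Among them choose $p=(x,u;y,v)$ with
$\rk x$ maximal, and apply Lemma~\ref{SMOOTH} to $c=\pi(x)$. If $W$ is small, the
part of $\Sigma$ over $W$ lies over $S$, so $u-\varphi$ vanishes on it. The
Hamiltonian curve of this function through $p$ is
$$
p_t=(x,u;\,y+t\,d\varphi(x),\,v-t).
$$
We claim that $p_t\notin\Gamma$ for $t\ge0$. Otherwise $v\ge t$, and there are a
minimal vector $x_0$ over $c$ and elements $g_k\in G$ such that
$$
g_k\,(x,\,y+t\,d\varphi(x))\longrightarrow(x_0,\,-(v-t)\,\bar x_0/u).
$$
As $\varphi$ is invariant, $g_k\,d\varphi(x)=d\varphi(g_kx)$, which tends to
$\bar x_0/u$ by Lemma~\ref{SMOOTH}. Hence $(x,y)\sim(x_0,-v\bar x_0/u)$ and
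$p\in\Gamma$, which is false. By the claim and 2.3 (a), $p_t\in\Sing(C)$ for all
$t\ge0$. This contradicts (\ref{POS}).

So $u=0$ on $\Sigma$. If $(x,0;y,v)\notin\Gamma$, then $(x,0;y,v-t)\notin\Gamma$ for
all $t\ge0$. Applying 2.3 (a) to the function $u$, we again contradict (\ref{POS})
unless $\Sigma$ is empty.
\cqfd

\subsection{}
Put $B^\sharp=(B_N)^\wedge$ and
$\Omega=\{(y,v)\in E^*\times\Rb\mid v>\nu(y)\}$.

\begin{proposition}\label{KEY}
For $B\in\Bc$ there is a functorial isomorphism of equivariant complexes
$$
\big((B\boxtimes\kb_\Rb)_{\{u\ge\nu(x)\}}\big)^\wedge\ \cong\
(B^\sharp\boxtimes\kb_\Rb)_{\{v>\nu(y)\}}.
$$
Moreover $B_N\in\Dc(E)$, and $\dim\pi(\supp B)=\dim\pi'(\supp B^\sharp)$.
\end{proposition}
\Proof
By Proposition~\ref{EST}, the points of $\Sing(C^\wedge)$ have the form
$(y,v;-x,-u)$ with $(x,u;y,v)\in\Gamma$. Hence $C^\wedge$ is supported on
$\{v\ge\nu(y)\}$, and its singular support has nonpositive $dv$-component. The same
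is then true of its restriction to each line $\{y\}\times\Rb$ (\cite{KS}, 6.4.4).
The stalk of this restriction at $\nu(y)$ equals its local cohomology with supports
in $[\nu(y),\infty)$, which vanishes since $dv$ is not in the singular support. So
$C^\wedge=(C^\wedge)_\Omega$.

A point of $\Gamma$ with $v>\nu(y)$ has $u=\nu(x)=0$ and $(x,y)\sim(0,y)$. In
particular $C^\wedge$ is constant along the fibres of
$\Omega\to E^*$. Thus $C^\wedge=(P^*M)_\Omega$ for some complex $M$, where
$P:E^*\times\Rb\to E^*$ is the projection.

The restriction morphism $C\to C_{\{u=0\}}=B_N\boxtimes\kb_{\{0\}}$ transforms into
a morphism $\varepsilon:C^\wedge\to P^*B^\sharp$, and $P_!\,\varepsilon$ is an
isomorphism by 2.3 (b). On $\Omega$, $\varepsilon$ comes from a morphism
$M\to B^\sharp$. An open half-line has the same compactly supported cohomology as
$\Rb$, so $P_!\,\varepsilon$ is this morphism shifted by $-1$. Therefore
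$\varepsilon$ is an isomorphism on $\Omega$, which gives the formula. The above
description of $\Gamma$ over $\Omega$ now shows that $B_N$ satisfies (\ref{SEMI}).

Let $y\in\supp B^\sharp$ with $\nu(y)>0$. By the formula, $C^\wedge$ is not locally
constant in $v$ near $(y,\nu(y))$. So $\Sing(C)$ has points $(x,u;y',v)$ with $u>0$
and $y'$ arbitrarily close to $y$. Both members of the corresponding opposite pair
are nonzero, whence $\rk y\le\rk y'=\rk x$, with $x\in\supp B$. The same argument
applies with $C$ and $C^\wedge$ exchanged. Points of the null cones have the least
possible value of $\rk$, so the last assertion follows from Lemma~\ref{DOM}.
\cqfd

\noindent{\it Proof of Theorem~\ref{MAIN}} (i) --- \
The change of variable $u\mapsto u-\nu(x)$ is an equivariant homeomorphism. It turns
$B\mapsto C$ into pull-back along $E\times[0,\infty)\to E$ followed by extension by
zero, so this functor is fully faithful. Likewise $M\mapsto(P^*M)_\Omega$ is fully
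faithful. By Proposition~\ref{KEY}, $B\mapsto B_N$ is a fully faithful functor
$\Bc\to\Dc(E)$. Thus $\ZZ':\Dc(E^*)\to\Dc(E)$ is fully faithful and preserves the
rank, and by symmetry so does $\ZZ$.

The right adjoint of $\ZZ$ is the inverse Fourier transform followed by
$!$-restriction to $N$. Duality exchanges the Fourier transform with its inverse
(\cite{KS}, 3.7.12), so this adjoint is $\DD\ZZ'\DD$. Two adjoint functors which are
both fully faithful are inverse equivalences.
\cqfd

\section{Microlocal types and perverse cohomology}

\subsection{}
We now compare the perverse degrees of $B$ and $B^\sharp$.

\begin{proposition}\label{PURE}
Let $B\in\Bc$ be perverse with $\dim\pi(\supp B)\le r$. Then $B^\sharp[d-r]$ is
perverse on the open set $\{y\mid\rk y\ge r\}$.
\end{proposition}
\Proof
If $r=0$ then $B=B_N$ and the assertion is clear, so let $r\ge1$. By
Proposition~\ref{KEY}, $\rk\le r$ on $\supp B^\sharp$. Take a generic point of
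$\Sing(B^\sharp)$ over our open set, and let $y$ be its base point. By
Lemma~\ref{DOM} we have $\nu(y)>0$. By Lemma~\ref{SMOOTH}, $\nu$ agrees near $y$ on
$\supp B^\sharp$ with a smooth function. Hence, near $(y,\nu(y))$, a diffeomorphism
carries $C^\wedge$ to $B^\sharp\boxtimes\kb_{(0,\infty)}$. Our point thus gives a
smooth point $p=(x,u;y,v)$ of $\Sing(C)$ with $u,v>0$.

Since $p\in\Gamma$, we have $u=\nu(x)$ and $\rk x=r$. Let $S$ and $\varphi$ be as in
Lemma~\ref{SMOOTH} for $c=\pi(x)$. Near $(x,u)$, the change of variable
$u\mapsto u-\varphi(x)$ carries $C$ to $B\boxtimes\kb_{[0,\infty)}$. So $p$
corresponds to a point of $\Sing(B)$. After moving $p$ slightly we may assume that
this point is generic too. By Lemma~\ref{DOM}, $\Sing(B)\to S$ is a submersion
there. We claim that
\begin{equation}\label{SIG}
q=\re\pair{\delta x}{\delta y}+\delta u\,\delta v
\quad\mbox{has signature $-(2r-1)$ on }T_p\Sing(C).
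\end{equation}

The set $\Sing(C)$ is stable under separate positive dilations of $(x,u)$ and
$(y,v)$. As it is Lagrangian, the two Euler vectors lie in the kernel of $q$. So we
may assume that $u=v=1$, and compute the signature on the tangent space $T$ at
$(x,y)$ to the slice $u=v=1$. Locally this slice is
$$
Y=\{(x',\,y'-d\varphi(x'))\mid(x',y')\in\Sing(B),\ \varphi(x')=1\}.
$$
Let $T_0\subset T$ be tangent to the fibre of $Y$ over $c$. Along $\pi^{-1}(c)$, the
covector $d\varphi$ is a fixed linear combination of the differentials of the
components of $\pi$, so it is holomorphic. Hence $T_0$ is a complex subspace of
dimension $d-r$, and it has real codimension $2r-1$ in $T$. The space $T$ is
isotropic for the real part of the complex symplectic form of $E\times E^*$. It is
therefore contained in the complex orthogonal $T_0^\perp$, of dimension $d+r$.

We have $(x,y)\sim(x_0,-\bar x_0)$ with $x_0$ minimal. Choose invariant polynomials
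$f_1,\dots,f_r$ on $E$ which are local coordinates on $S$ at $c$ and whose
differentials at $x_0$ are orthonormal. Define invariant polynomials on $E^*$ by
$g_i(y')=\overline{f_i(-\bar y')}$. As $\Sing(C)\subset\Gamma$,
\begin{equation}\label{CONJ}
g_i(y')=\overline{f_i(x')}\qquad\mbox{for }(x',y')\in Y.
\end{equation}
Put $\alpha_i=df_i(x)\in E^*$ and $\beta_i=dg_i(y)\in E$. The polynomial
$\pair{dg_j}{df_i}$ on $E\times E^*$ is invariant. Evaluating it at
$(x_0,-\bar x_0)$ gives $\pair{\beta_j}{\alpha_i}=-\delta_{ij}$. Both $df_i$ and
$dg_i$ vanish on $T_0$. It follows that the $2r$ vectors $(0,\alpha_i)$,
$(\beta_i,0)$ form a basis of $T_0^\perp$ modulo $T_0$. Write an element of $T$ as
$$
(\delta x,\delta y)=(\xi,\eta)+\Big(\sum_ib_i\beta_i\,,\ \sum_ia_i\alpha_i\Big),
\qquad(\xi,\eta)\in T_0.
$$
On this element $df_i=-b_i$ and $dg_i=-a_i$, so $a_i=\bar b_i$ by (\ref{CONJ}). Thus
$$
q=\re\pair\xi\eta-\sum_i|b_i|^2.
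$$
The first term is the real part of a complex quadratic form on $T_0$, so its
signature is 0. The second is negative definite on $T/T_0$. This proves (\ref{SIG}).

By 2.3 (c), the type of $B^\sharp$ at our point is the type of $B$ at a generic
point, shifted by an amount depending only on $d$ and $r$. We find this amount from
an example. Take the perverse sheaf $\kb_{\Cb^r}[r]$ on $\Cb^d$ and the convex cone
$\{x\in\Cb^r,\ u\ge|x|\}$. The signature is again $-(2r-1)$. By 2.3 (b), the
transform is $\kb[r]$ on the interior of the dual cone, so the role of $B^\sharp$ is
played by the constant sheaf shifted by $r$. This becomes perverse after the shift
$[d-r]$. Hence so does $B^\sharp$ on our open set.
\cqfd

\subsection{}
{\it Proof of Theorem~\ref{MAIN}} (ii), (iii) --- \
Proposition~\ref{PURE} holds for both $E$ and $E^*$. It says that if $A$ is perverse
of rank $\le r$, the constituents of rank $r$ of $\ZZ A$ lie in degree $-r$. By (i),
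the corresponding statement holds for $\ZZ^{-1}$ with degree $r$.

Consider the Grothendieck groups of objects of rank $\le r$ modulo those of rank
$<r$. On them $(-1)^r\ZZ$ and $(-1)^r\ZZ^{-1}$ induce inverse maps whose matrices,
in the bases of simple objects, have nonnegative integer entries. These are
therefore permutation matrices. So for $A$ simple of rank $r$, the complex $\ZZ A$
has exactly one constituent $A^\tau$ of rank $r$, and it lies in degree $-r$.
Statement (iii) follows from $\ZZ^{-1}=\DD\ZZ'\DD$.

We prove the rest of (ii) by induction on $r$, for $\ZZ$ and $\ZZ'$ together.
Restriction to a closed subset is right $t$-exact, so $\ZZ A$ lies in perverse
degrees $\le0$. Let $A'$ be simple of rank $<r$. By induction and duality,
$\ZZ^{-1}A'$ lies in degrees $<r$. Hence
$$
{\rm Hom}(A'[j],\ZZ A)={\rm Hom}(\ZZ^{-1}A'[j],A)=0\qquad\mbox{for }j\ge r.
$$
The lowest perverse cohomology sheaf of $\ZZ A$ therefore has no simple subobject of
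rank $<r$. So it lies in degree $-r$, and its socle is $A^\tau$.

Finally, form a triangle $A^\tau[r]\to\ZZ A\to Q$. The constituents of $Q$ are the
remaining constituents of $\ZZ A$, and $r(Q)<r$. By what was just proved, applied to
$\ZZ'$, the complex $\ZZ^{-1}A^\tau[r]$ lies in degrees $\le0$. Its morphism to $A$
is nonzero, hence onto on $\pH^0$. So $\ZZ^{-1}Q$ lies in degrees $\le-1$. By
induction, $\ZZ$ sends a simple object of rank $<r$ to a complex whose constituents
of rank $s$ lie in degrees $\le-s$. Hence the constituents of rank $s$ of $Q$ lie in
degrees $\le-s-1$.
\cqfd

\section{Cyclic quivers and Zelevinsky's involution}

\subsection{}
Let $n\ge2$, and let $V$ be a $\Zb/n\Zb$-graded space of dimension vector $\db$. We
take for $E=E_\db$ the space of endomorphisms of degree $-1$, and $G=\prod_iGL(V_i)$.
Then $E^*$ is the space of endomorphisms of degree $1$. The orbits $O_\m$ in $N$ are
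labelled by the multisegments $\m$ of dimension $\db$, that is, by sums of segments
$[i;l)$ with origin $i\in\Zb/n\Zb$ and length $l$. Stabilizers are connected, so the
simple perverse sheaves are the self-dual complexes $IC_\m=IC(O_\m,\kb)$.
Identifying $E^*$ with $E$ by transposition, we obtain from Theorem~\ref{MAIN} an
involution $\m\mapsto\m^\tau$ of the set of all multisegments.

A multisegment $\ab$ is aperiodic if for each $l$ some $[i;l)$ does not occur in it.
Such multisegments label simple modules of the affine Hecke algebra at a primitive
$n$th root of 1. Let $\ab^*$ be the label of the twist by Zelevinsky's involution.
It is computed by the algorithm of \cite{LTV}, 5.2. By \cite{LTV}, 5.3, if
$x\in O_\ab$ and $y\in E^*$ is generic among the elements commuting with $x$, then
${}^ty\in O_{\ab^*}$.

Every multisegment can be written uniquely as
$$
\m=\ab+\per(\mu),\qquad\per(\mu)=\sum_j\ \sum_{i\in\Zb/n\Zb}[i;\mu_j),
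$$
with $\ab$ aperiodic and $\mu$ a partition. For $\ell>0$, call a partition $\lambda$
{\em restricted} if $\lambda_i-\lambda_{i+1}<\ell$ for all $i$. There is a unique
expansion $\mu=\sum_{j\ge0}\ell^j\mu^{(j)}$, taken part by part, with all
$\mu^{(j)}$ restricted. For $\ell=0$ all partitions are called restricted and the
expansion is $\mu=\mu^{(0)}$.

Let $L(\lambda)$ be the simple polynomial $GL$-module over $\kb$ with highest weight
$\lambda$. The Schur functor sends it to a simple module $D_\lambda$ of the
symmetric group if $\lambda$ is restricted, and to 0 otherwise (\cite{Gr}, Ch.~6).
Define $\lambda^M$ by $D_\lambda\otimes{\rm sgn}\cong D_{\lambda^M}$. For $\ell=0$
this is the conjugate partition. For $\ell>0$ it is obtained by conjugating,
applying Mullineux's algorithm, and conjugating back \cite{FK}. Put
$$
\mu^\tau=\sum_j\ell^j(\mu^{(j)})^M,\qquad\rho(\mu)=\sum_j|\mu^{(j)}|.
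$$

\begin{theorem}\label{CYC}
Let $\m=\ab+\per(\mu)$ with $\ab$ aperiodic. Then $IC_\m$ has rank $\rho(\mu)$, and
$$
\m^\tau=\ab^*+\per(\mu^\tau).
$$
\end{theorem}

The proof occupies 5.2--5.5.

\subsection{}
Let $\Hc$ be the direct sum over all $\db$ of the spaces of invariant $\Qb$-valued
functions on the null cones. It is the Hall algebra at $v=1$, with product
$$
(fg)(x)=\int f(x|_{V/U})\,g(x|_U)\,d\chi(U),
$$
the integral being taken over the $x$-stable graded subspaces with respect to the
Euler characteristic. The same formula multiplies invariant constructible functions
on the spaces $E_\db^*$. Taking Euler characteristics of stalks turns Lusztig's
induction $*$ of complexes into this product, up to sign. It turns $\wedge$ into
$$
\hat f(y)=\int_{\pair xy=0}f\,d\chi-\int_{\pair xy=1}f\,d\chi.
$$
The Fourier transform commutes with induction up to a shift (\cite{Lu91}, \S5; the
proof uses only base change and 2.3 (b), so it holds over $\kb$). Correspondingly
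$\widehat{fg}=\hat f\hat g$. So $z(f)(x)=\hat f({}^tx)$ defines an antimultiplicative
map $z:\Hc\to\Hc$. Up to the sign $(-1)^{\dim E}$, it is the map induced by $\ZZ$.

Let $R$ be the polynomial ring over $\Qb$ on the segments. Its coproduct sends a
segment to the sum of its cuts into two possibly empty pieces. Pairing the monomial
$\m$ with evaluation on $O_\m$ makes $\Hc$ the graded dual Hopf algebra of $R$
(cf.\ \cite{Ri}). Zelevinsky's involution of $R$ is the ring automorphism given on a
segment $\Delta$ by
$$
\Delta\longmapsto\sum(-1)^{|\Delta|-s}\,\Delta_1\cdots\Delta_s,
$$
summed over the cuts of $\Delta$ into nonempty consecutive pieces. It is the
antipode multiplied by $(-1)^{\deg}$.

\begin{proposition}
The map $z$ is the transpose of Zelevinsky's involution of $R$.
\end{proposition}
\Proof
Let $o_\db$ and $n_\db$ be the characteristic functions of the origin and of the
null cone in $E_\db$. Then $\hat o_\db=1$, so $z(o_\db)=n_\db$. For $\db\ne0$,
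\begin{equation}\label{INV}
\sum_{\db'+\db''=\db}(-1)^{|\db''|}\,n_{\db'}\,o_{\db''}=0,
\end{equation}
since the left side takes the value $(1-1)^{\dim\ker x}$ at $x$. Now
$\sum(-1)^{|\db|}o_\db$ is a character of $R$, so the antipode sends it to its
inverse, which is $\sum n_\db$ by (\ref{INV}). Thus the two antimultiplicative maps
agree on the $o_\db$. These generate $\Hc$: for $x\in O_\m$, their product along the
filtration by the $\ker x^j$ is supported on $\overline{O_\m}$ and equals 1 on
$O_\m$.
\cqfd

\subsection{}
The same constructions make sense for $n=1$. There $\Hc$ is the ring of symmetric
functions, the orbit $O_\mu$ of Jordan type $\mu$ corresponding to the monomial
function $m_\mu$ (\cite{Ma}, Ch.~III). So $o_j=e_j$ and $n_j=h_j$. The function
attached to $IC(O_\mu,\kb)$ is the character $c_\mu$ of $L(\mu)$, by the embedding
of the nilpotent cone in the affine Grassmannian \cite{Lu81} and the geometric
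Satake equivalence \cite{MV}. By \cite{AHJR}, \S3, the support of
$\FF\,IC(O_\mu,\kb)$ is the closure of the set of matrices with pairwise distinct
eigenvalues on their Jordan blocks and with $|\mu^{(j)}|$ blocks of size $\ell^j$
for each $j$. So $IC(O_\mu,\kb)$ has rank $\rho(\mu)$. Let $\omega$ be the
involution $e_j\mapsto h_j$.

\begin{lemma}\label{OMEGA}
In the basis $\{c_\lambda\}$, the coefficient of $c_{\mu^\tau}$ in $\omega(c_\mu)$
is $\pm1$.
\end{lemma}
\Proof
Let $I_s$ be the span of the $c_\lambda$ with $\rho(\lambda)\le s$. Since $\FF$
commutes with induction, $r(A*A')\le r(A)+r(A')$, whence $I_sI_t\subset I_{s+t}$.
The Schur functor intertwines $\omega$ and the sign twist. So for $\lambda$
restricted, $\omega(c_\lambda)-c_{\lambda^M}$ involves only non restricted
partitions, and lies in $I_{|\lambda|-1}$. This settles the case $\ell=0$.

For $\ell>0$, let $\Psi$ be the ring endomorphism $p_j\mapsto p_{\ell j}$. Then
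$\Psi c_\lambda=c_{\ell\lambda}$, so $\Psi$ preserves each $I_s$. On homogeneous
elements $\omega\Psi=\pm\Psi\omega$. Steinberg's tensor product theorem reads
$c_\mu=\prod_j\Psi^jc_{\mu^{(j)}}$. Hence $\omega(c_\mu)\equiv\pm c_{\mu^\tau}$
modulo $I_{\rho(\mu)-1}$.
\cqfd

Nilpotent matrices have trace 0, so for $n=1$ all our Fourier transforms are
invariant under translation by scalar matrices. Hence $\FF\,IC(O_\mu,\kb)$ restricts
to a simple perverse sheaf $J_\mu$ on $GL_{|\mu|}$, and the $J_\mu$ are pairwise non
isomorphic. For the same reason, if $\tilde f$ denotes the restriction of $\hat f$
to invertible matrices, then $f\mapsto\tilde f$ is an injective ring homomorphism.

\subsection{}
We return to $n\ge2$ and describe the Fourier transforms of the $IC_\m$. In
characteristic 0, results of this kind are in \cite{Lu92,He}. Twice we use a
familiar remark. Suppose that $\sigma,\sigma'$ are bijections from a finite set onto
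the same set of orbits, and that $\sigma(i)\subset\overline{\sigma'(i)}$ for all
$i$. Then $\sigma=\sigma'$, as one sees by summing dimensions.

\begin{lemma}\label{APER}
For $\ab$ aperiodic, $IC_\ab$ has rank $0$ and $\ZZ\,IC_\ab=IC_{\ab^*}$.
\end{lemma}
\Proof
In characteristic 0, $IC_\ab$ belongs to Lusztig's canonical basis (\cite{Lu92},
\S5), so its Fourier transform has nilpotent support. In characteristic $\ell$, it
is a constituent of a modular reduction \cite{Ju}, which is perverse and has the
same function as the complex in characteristic 0. The support of a perverse sheaf is
the closure of the support of its function. So $\FF\,IC_\ab$ has nilpotent support
for every $\kb$, and $\ZZ\,IC_\ab=IC_{\ab'}$ for some $\ab'$.

It follows that $\Sing(IC_{\ab'})$ consists of pairs of nilpotent operators. Hence
$\ab'$ is aperiodic, since an operator of type $\per(l)$ commutes with an invertible
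operator of degree 1. So $\ab\mapsto\ab'$ permutes the aperiodic multisegments of
dimension $\db$. As $\Sing(IC_\ab)$ contains the conormal bundle of $O_\ab$, the
result of \cite{LTV} recalled in 5.1 gives $O_{\ab^*}\subset\overline{O_{\ab'}}$. By
the remark, $\ab'=\ab^*$.
\cqfd

Let $\delta=(1,\dots,1)$. For $Y\in GL_w$ let $y_Y\in E_{w\delta}^*$ have components
$(1,\dots,1,Y)$. By Fitting's lemma every $y\in E_\db^*$ is conjugate to some
$y_0\oplus y_Y$ with $y_0$ nilpotent, and $y_0$, $Y$ are unique up to conjugacy. We
call $w$ the {\em depth} of $y$.

\begin{lemma}\label{SLICE}
Let $\m=\ab+\per(\mu)$ and $w=|\mu|$. Then $\FF\,IC_\m$ is supported in depth
$\le w$. Its pull-back by $(y_0,Y)\mapsto y_0\oplus y_Y$, for $y_0$ nilpotent and
$Y\in GL_w$, is $\FF\,IC_\ab\boxtimes J_\mu$ up to a shift. In particular $IC_\m$
has rank $\rho(\mu)$.
\end{lemma}
\Proof
Let $A_0$ be the skyscraper sheaf at $0\in E_\delta$, and
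$A_1=IC_\ab*A_0*\cdots*A_0$ with $w$ factors $A_0$. Up to a shift, $\FF A_1$ is
induced from $\FF\,IC_\ab$ and $w$ constant sheaves. By Lemma~\ref{APER} it is
supported in depth $\le w$. Over $y_0\oplus y_Y$, the only flags which contribute
are those whose member of dimension $w\delta$ is the invertible part. These are the
complete $Y$-stable flags. So the pull-back of $\FF A_1$ is the external product of
$\FF\,IC_\ab$ with the analogous complex for $n=1$, namely the transform of the
Springer sheaf restricted to $GL_w$. Since $c_\mu$ occurs in $e_1^w$, this second
factor has $J_\mu$ as a constituent.

The locus of depth $w$ is open in the locus of depth $\le w$, and on it our
pull-back is an equivalence of equivariant categories, $t$-exact up to a shift.
Hence $A_1$ has a constituent $IC_{\m'}$ whose transform pulls back to
$\FF\,IC_\ab\boxtimes J_\mu$. The map $(\ab,\mu)\mapsto\m'$ is injective, hence
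bijective in each dimension. It remains to show that $\m'=\m$.

Let $U$ be the set of pairs $(y_0,Y)$, with $y_0$ now arbitrary, such that $y_0^n$
and $Y$ have no common eigenvalue. The map $G\times U\to E^*$ is smooth. The
pull-back of $\FF\,IC_{\m'}$ to $U$ is still $\FF\,IC_\ab\boxtimes J_\mu$, because
of the bound on the depth. Over $(0,1)\in U$, its singular support contains the
covectors $(x_0,X)$ with $x_0\in O_\ab$ and $X\in O_\mu$. So some
$x\in\overline{O_{\m'}}$ commutes with $0\oplus y_1$ and induces $(x_0,X)$. The
commutation forces $x=x_0\oplus(X,\dots,X)$, which has type $\ab+\per(\mu)$. Thus
$O_\m\subset\overline{O_{\m'}}$, and $\m'=\m$ by the remark.

The support of $\FF\,IC_\m$ is irreducible, so its part of depth $w$ is dense. There
$\pi'$ records the characteristic polynomial of $Y$. The rank is therefore
$\rho(\mu)$, by 5.3.
\cqfd

\subsection{}
{\it Proof of Theorem~\ref{CYC}} --- \
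Let $\Hc_w$ be the space of $f\in\Hc$ such that $\hat f$ is supported in depth
$\le w$. For $f\in\Hc_w$, $y_0$ nilpotent and $Y\in GL_w$, put
$(\lt_wf)(y_0,Y)=\hat f(y_0\oplus y_Y)$. The kernel of $\lt_w$ is $\Hc_{w-1}$.
Stable subspaces split along the Fitting decomposition. Hence
$\Hc_w\Hc_{w'}\subset\Hc_{w+w'}$, and $\lt_{w+w'}(fg)=\lt_w(f)\lt_{w'}(g)$, the
product being taken in each variable separately.

Let $b_\m$ be the function of $IC_\m$. Lemma~\ref{SLICE} gives
\begin{equation}\label{LT}
\lt_{|\mu|}\,b_{\ab+\per(\mu)}=\pm\,\hat b_\ab\otimes\tilde c_\mu.
\end{equation}
These functions are linearly independent. So the $b_{\ab+\per(\mu)}$ with
$|\mu|\le w$ form a basis of $\Hc_w$.

We have $\lt_j\,o_{j\delta}=1=\tilde e_j$. Transform (\ref{INV}) for $\db=j\delta$
and evaluate it at $y_Y$. This gives
$\sum_i(-1)^{ni}\lt_{j-i}(n_{(j-i)\delta})\,\tilde e_i=0$. Comparing with
$\sum_i(-1)^ih_{j-i}e_i=0$, we get
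$$
\lt_j\,n_{j\delta}=(-1)^{(n-1)j}\,\tilde h_j.
$$

Let $w=|\mu|$, write $c_\mu=\sum_\lambda\kappa_\lambda e_\lambda$, and set
$f=b_\ab\sum_\lambda\kappa_\lambda\,o_{\lambda_1\delta}\,o_{\lambda_2\delta}\cdots$.
By (\ref{LT}), $b_\m\equiv\pm f$ modulo $\Hc_{w-1}$. By Lemma~\ref{APER},
$$
z(f)=\pm\sum_\lambda\kappa_\lambda\cdots n_{\lambda_2\delta}\,n_{\lambda_1\delta}\,
b_{\ab^*}\ \in\ \Hc_w.
$$
By induction on $w$, the map $z$ therefore preserves every $\Hc_w$, and
$$
\lt_wz(b_\m)=\pm\lt_wz(f)=\pm\,\hat b_{\ab^*}\otimes\widetilde{\omega(c_\mu)}.
$$
Put $\m'=\ab^*+\per(\mu^\tau)$. By (\ref{LT}) and Lemma~\ref{OMEGA}, $b_{\m'}$
occurs in $z(b_\m)$. So $IC_{\m'}$ is a constituent of $\ZZ\,IC_\m$. Its rank is
$\rho(\mu^\tau)=\rho(\mu)$, the rank of $IC_\m$. Theorem~\ref{MAIN} (ii) gives
$\m'=\m^\tau$.
\cqfd

\noindent{\bf Remarks 1} \ Let $n=2$ and $\db=\delta$. The null cone is a union of
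two lines, and the origin has type $\per(1)$. The functor $\ZZ$ sends the skyscraper
sheaf to $\kb_N[2]$. This complex lies in perverse degree $-1$. Its socle is the
skyscraper sheaf, and its other two constituents are attached to the two aperiodic
orbits. So the lower terms in Theorem~\ref{MAIN} (ii) do occur.

\smallskip\noindent
{\bf 2} \ On aperiodic multisegments the involution does not depend on $\kb$. On the
others it can. For $\mu=(5,1)$ and $\ell=0$ the rank is 6 and
$\mu^\tau=(2,1,1,1,1)$. For $\ell=3$ we have $\mu=(2,1)+3\cdot(1)$ and
$(2,1)^M=(1,1,1)$, so the rank is 4 and $\mu^\tau=(4,1,1)$.

\end{document}
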